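\documentclass{scrartcl}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Aex}{A_{\mathrm{ex}}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}\newtheorem{ex}[thm]{Example}

\title{Adiabatic theorems without eigenvalues and the Lorentz force law for the dressed electron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove adiabatic theorems in which the spectral value being followed is neither isolated nor an eigenvalue. It is the bottom of the spectrum, and the usual differentiable eigenprojection is replaced by a linear bound on the derivative of the Hamiltonian at low energies. We verify this bound for a spinless electron coupled to the quantized radiation field, with massless photons and no infrared cutoff. It holds for every charge at small momenta, and for small charge at momenta up to any fixed fraction of $mc$.

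It follows that, in external fields varying on the length scale $1/\eps$, the dressed electron obeys the Lorentz force law with its renormalized dispersion relation for times of order $1/\eps$, and that its photon cloud adjusts adiabatically. Motion on this time scale had been derived for massive bosons. For photons, effective dynamics was known at small charge and for times below $\eps^{-2/3}$.
\end{abstract}

\noindent{\small\emph{Mathematics Subject Classification:} 81Q20, 81V10, 34E15\\
\emph{Key words and phrases:} adiabatic theorem, spectral gap condition, infrared problem, non-relativistic quantum electrodynamics}

\medskip
Throughout, $I=[0,1]$, and $\hbar$, the speed of light and the bare mass equal $1$. Operator inequalities are meant in the sense of forms. The positive constants $C,c$ may change from line to line.

\section{What is this about?}

\subsection{Adiabatic theory -- the setting and the question}

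Let $H(t)$, $t\in I$, be self-adjoint, let $E(t)$ be a spectral value of $H(t)$, and let $U_T$ be the time evolution for $-iTH$. An adiabatic theorem says that, for large $T$, $U_T(t)$ carries states belonging to $E(0)$ into states nearly belonging to $E(t)$. No spectral gap is needed for this. But the theorems without gap condition, such as those in Section~6 of Schmid's thesis~\cite{S1}, require $E(t)$ to be an \emph{eigenvalue} with a differentiable eigenprojection.

The standard physical reason for the absence of a gap is the coupling to photons, and the simplest system of this kind has no such eigenvalue. A charged particle with total momentum $P$ is described by
\[
H(P)=\tfrac12(P-P_f-A)^2+H_f
\]
on the photon Fock space. The energy $E(P)=\inf\sigma(H(P))$ is not an eigenvalue when $\nabla E(P)\ne0$~\cite{HH}, because a moving charge carries infinitely many soft photons. One nevertheless expects that in slowly varying potentials $V(\eps x)$, $\Aex(\eps x)$ the particle stays dressed and moves, on space and time scales $1/\eps$, according to
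\begin{equation}\label{lorentz}
\dot q=\nabla E(P),\qquad \dot P=-\nabla V(q)+\nabla E(P)\times\curl\Aex(q).
\end{equation}
See~\cite{Sp} for the background. Our question is whether there is an adiabatic theorem that needs no eigenvector, and whether it yields~\eqref{lorentz}.

\subsection{What has been known so far?}

The gap condition of Kato's theorem~\cite{K1} was removed by Avron and Elgart~\cite{AE} and by Bornemann~\cite{Bo}; see also~\cite{T1}. Extensions to non-unitary evolutions are in~\cite{S1,AFGG,S2}. All of these theorems without gap concern eigenvalues.

For a classical charge coupled to the Maxwell field, the analogue of~\eqref{lorentz} is due to Kunze and Spohn~\cite{KS}. Teufel and Spohn~\cite{TS} derived the semiclassical motion of a quantum particle dressed by massive bosons, where $E(P)$ is an isolated eigenvalue. Massless fields have been treated in the limit of heavy or slow particles~\cite{T2,TT}, and in the limit in which the field becomes classical (see~\cite{JL} and its references). The quantum dispersion relation $E$ does not appear in those limits.

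The closest earlier result is that of Bach, Chen, Faupin, Fr\"ohlich and Sigal~\cite{BCFFS}. For massless photons, small charge and $\Aex=0$, they approximate the dynamics in norm by that of $E(-i\nabla)+V(\eps x)$. Their error bound is small only for times below $\eps^{-2/3}$. During such times the momentum changes by less than a constant times $\eps^{1/3}$, so the time scale of~\eqref{lorentz} is not reached.

\subsection{What is proved here? What is new?}

Let $\Pi_s$ be the spectral projection of $H-E$ for $[0,s]$. Our substitute for a differentiable eigenprojection is the \emph{edge condition}
\[
\|\Pi_s(H'-E')\Pi_s\|\le Ls\qquad(s>0).
\]
After the preparations in Section~\ref{sec:prep}, we deduce two adiabatic theorems from it in Section~\ref{sec:ad}: a quantitative one for time-dependent Hamiltonians, and a qualitative one for inhomogeneous external fields. In Section~\ref{sec:edge} we prove the edge condition for $H(P)$.

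Together these give the main result, Theorem~\ref{thm:main}. \emph{For every charge and every ultraviolet cutoff there is $p_0>0$ such that a dressed electron follows~\eqref{lorentz} as long as $|P|<p_0$, while its photon cloud is that of the instantaneous momentum. Any $p_0<1$ is admissible if the charge is small.} To our knowledge this is the first derivation of~\eqref{lorentz} for massless photons, even at small charge. The convergence is that of expectation values, not of vectors. We do not treat spin.

Several tools are borrowed. The approximate commutator equation in Section~3.1 is in the spirit of~\cite{AE}, with a filter as in~\cite{HW}. Section~3.2 combines Wigner measures~\cite{GMMP} with a Gronwall argument for an energy defect, a device familiar from soliton dynamics~\cite{BJ}. Lowering an infrared cutoff step by step is Pizzo's method~\cite{Pi}, which gives $E\in C^2$ at small charge~\cite{CFP,FP}. We do not use those results. In our induction the small parameter is the cutoff itself, and the charge is arbitrary. Its start adapts the infrared bound and compactness argument of Hasler and Siebert~\cite{HS}, which build on~\cite{GLL}.

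\section{Preliminaries: the model and some basic facts}\label{sec:prep}

\subsection{The fiber Hamiltonians}

Let $\F$ be the symmetric Fock space over $L^2(\R^3\times\{1,2\})$, with vacuum $\Omega$ and annihilation operators $a(k)$. We suppress the polarization index and include its sum in $\int dk$. Put $N=d\Gamma(1)$, $H_f=d\Gamma(|k|)$ and $P_f=d\Gamma(k)$. For a charge $e\in\R$ and a cutoff $\Lambda>0$ let
\[
G(k)=e\,(2\pi)^{-3/2}\,1_{|k|\le\Lambda}\,(2|k|)^{-1/2}\,\epsilon(k),
\]
with the usual real polarization vectors $\epsilon(k)\perp k$.

For $\sigma\ge0$ let $\F^\sigma$ be the Fock space of photons with $|k|\ge\sigma$. It is a tensor factor of $\F$, and also a subspace via $\ph\mapsto\ph\otimes\Omega$. On $\F^\sigma$ we define $A^\sigma=a(G1_{|k|\ge\sigma})+a^*(G1_{|k|\ge\sigma})$ and
\begin{gather*}
v^\sigma(P)=P-P_f-A^\sigma,\qquad H^\sigma(P)=\tfrac12v^\sigma(P)^2+H_f,\\
E^\sigma(P)=\inf\sigma(H^\sigma(P)),\qquad h^\sigma(P)=H^\sigma(P)-E^\sigma(P).
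\end{gather*}
We omit the superscript when $\sigma=0$. Note that
\begin{equation}\label{shift}
H^\sigma(P+x)=H^\sigma(P)+x\cdot v^\sigma(P)+\tfrac12x^2,
\end{equation}
and that $0\le E^\sigma(P)\le\frac12(P^2+\|G\|^2)$, by testing with $\Omega$. The form domain is $\mathcal Q=D(|P_f|)\cap D(H_f^{1/2})$, and it contains $D(H_f)$.

We use three known facts about this model. They are proved in~\cite{Hi}; for (i) and (ii) see also~\cite{LMS,HS}.

\begin{thm}\label{thm:known}
Let $e,\Lambda$ and $\sigma\ge0$ be arbitrary. Let $\tilde H(P)$ be the operator on all of $\F$ obtained from $H(P)$ by replacing $G$ with $G1_{|k|\ge\sigma}$.
\begin{itemize}
\item[(i)] $\tilde H(P)$ is self-adjoint on $D(P_f^2)\cap D(H_f)$.
\item[(ii)] $\tilde E(P):=\inf\sigma(\tilde H(P))$ satisfies $\tilde E(P)\ge\tilde E(0)$.
\item[(iii)] $\dim\ker h(0)\le1$.
\end{itemize}
\end{thm}

Since $H^\sigma(P)$ is the restriction of $\tilde H(P)$ to a reducing subspace, (i) holds for it too. Hence the finite-particle vectors with compactly supported wave functions form a core $\mathcal C$. On $\mathcal C$, the commutation relations and $k\cdot G(k)=0$ give the pull-through formula
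\begin{equation}\label{pull}
a(k)H^\sigma(P)=\bigl(H^\sigma(P-k)+|k|\bigr)a(k)-G(k)\cdot v^\sigma(P)\qquad(|k|\ge\sigma).
\end{equation}
The next lemma is essentially contained in~\cite{LMS}.

\begin{lm}\label{lm:slope}
For all $\sigma\ge0$ and $P,k\in\R^3$,
\[
E^\sigma(P)\ge E^\sigma(0),\qquad E^\sigma(P-k)\ge E^\sigma(P)-|P||k|.
\]
If $\Psi$ is a normalized ground state of $H^\sigma(P)$, then $|\ip{\Psi,v^\sigma(P)\Psi}|\le|P|$.
\end{lm}

\begin{proof}
By~\eqref{shift}, $E^\sigma(P)-P^2/2$ is concave, so $E^\sigma$ is continuous. The photons below $\sigma$ are uncoupled in $\tilde H$, so $\tilde E(0)\ge\inf_k(E^\sigma(-k)+|k|)$. Also $E^\sigma\ge\tilde E\ge\tilde E(0)$. A minimizing sequence of $k$'s therefore tends to $0$, and $E^\sigma(0)=\tilde E(0)\le E^\sigma(P)$.

Write $E^\sigma-E^\sigma(0)=g^2/2$ with $g\ge0$. By concavity there is for each $P$ a vector $u$ with
\[
g(P+x)^2\le g(P)^2+2u\cdot x+x^2\qquad(x\in\R^3).
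\]
If $\Psi$ exists, we can take $u=\ip{\Psi,v^\sigma(P)\Psi}$. The choice $x=-u$ gives $|u|\le g(P)$. So $g$ is $1$-Lipschitz and $g(P)\le|P|$, which implies the remaining claims.
\end{proof}

\subsection{The edge condition}

Let $\Pi_s(P)=1_{[0,s]}(h(P))$. Let $\mathfrak A=\bigcup_{\tau>0}B(\F^\tau)\otimes1$ be the algebra of observables that do not see photons below some positive energy.

For $p_0\in(0,1)$ we say that the \emph{edge condition holds on $\mathcal B=\{|P|<p_0\}$} if the following are true.
\begin{itemize}
\item[(E1)] $E$ is differentiable on $\mathcal B$, with Lipschitz gradient.
\item[(E2)] There is $L$ with $\|\Pi_s(P)(v_j(P)-\partial_jE(P))\Pi_s(P)\|\le Ls$ for all $P\in\mathcal B$, $s>0$ and $j=1,2,3$.
\item[(E3)] For every $J\in\mathfrak A$ there are a continuous function $P\mapsto\omega_P(J)$ and a constant $C_J$ with $\|\Pi_s(P)(J-\omega_P(J))\Pi_s(P)\|\le C_J\sqrt s$ for all $P\in\mathcal B$, $s>0$.
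\end{itemize}
By (E3), $\ip{\ph_n,J\ph_n}\to\omega_P(J)$ for every normalized minimizing sequence $(\ph_n)$ of $H(P)$. Thus $\omega_P$ is a state on $\mathfrak A$. It describes the dressed electron of momentum $P$ and takes the place of the missing eigenvector.

\subsection{External fields}

Let $V$ and $\Aex$ be real, smooth, and bounded together with all their derivatives. The Hamiltonian of the electron in these fields is
\[
\tfrac12\bigl(-i\nabla_x-A(x)-\Aex(\eps x)\bigr)^2+H_f+V(\eps x),\qquad A(x)=e^{-ix\cdot P_f}Ae^{ix\cdot P_f}.
\]
Conjugating with $e^{ix\cdot P_f}$ and putting $q=\eps x$ turns it into
\[
H_\eps=\tfrac12\hat v^2+H_f+V(q),\qquad\hat v=\hat P-P_f-A,\qquad\hat P=-i\eps\nabla_q-\Aex(q),
\]
on $L^2(\R^3;\F)$. We define $H_\eps$ by closing its form on $\mathcal S(\R^3)\otimes D(H_f)$. The form norm is $\|\ph\|_\eps^2=\|\hat v\ph\|^2+\|H_f^{1/2}\ph\|^2+\|\ph\|^2$.

Write $z=(q,P)$. For $a\in C_c^\infty(\R^6)$ let $\Op(a)$ be the $\eps$-Weyl quantization of $a(q,p-\Aex(q))$. It commutes with all operators on $\F$. The scalar Weyl calculus~\cite[Chapters 4 and 5]{Z} gives, in operator norm,
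\begin{gather*}
\|\Op(a)\|\le\sup|a|+o(1),\qquad\Op(b)\Op(a)=\Op(ba)+O(\eps),\\
\tfrac i\eps[\hat P_j,\Op(a)]=\Op(Z_ja)+O(\eps),\qquad\tfrac i\eps[V,\Op(a)]=\Op(Z_0a)+O(\eps).
\end{gather*}
Here $b$ is a test function, or $P_j$, or $V$, and
\[
Z_j=\partial_{q_j}+\sum_l(\partial_lA_{\mathrm{ex},j}-\partial_jA_{\mathrm{ex},l})\partial_{P_l},\qquad Z_0=-\nabla V\cdot\nabla_P.
\]
Consequently $\Op(a)$ is bounded in $\|\cdot\|_\eps$, uniformly in $\eps$. It maps the form domain of $H_\eps$ into the subspace $\mathcal Y=H^1(\R^3;\F)\cap L^2(\R^3;\mathcal Q)$. For real $a$,
\begin{equation}\label{heis}
\ip{\ph,\tfrac i\eps[H_\eps,\Op(a)]\ph}=\ip{\ph,\Op(Z_0a)\ph}+\sum_j\operatorname{Re}\ip{\hat v_j\ph,\Op(Z_ja)\ph}+O(\eps)\|\ph\|_\eps^2 .
\end{equation}
In particular the form $[H_\eps,\Op(a)]$ is $O(\eps)$ with respect to $\|\cdot\|_\eps$. The resolvent identity and the Helffer--Sj\"ostrand formula then give
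\begin{equation}\label{comm}
\|[f(H_\eps),\Op(a)]\ph\|_\eps\le C_{a,f}\,\eps\|\ph\|\qquad(f\in C_c^\infty(\R)).
\end{equation}

Under (E1), the vector field of~\eqref{lorentz} is $Z=Z_0+\sum_j\partial_jE(P)Z_j$. It is Lipschitz on $\U=\R^3\times\mathcal B$, and its local flow $\Phi_t$ conserves $\mathcal E(z)=E(P)+V(q)$.

\section{Adiabatic theorems without gap and without eigenvalue}\label{sec:ad}

\subsection{A quantitative theorem for time-dependent Hamiltonians}

The first theorem holds in any Hilbert space. In applications, $h(t)=H(t)-\inf\sigma(H(t))$.

\begin{thm}\label{thm:time}
Let $h(t)\ge0$, $t\in I$, be self-adjoint on a common domain. Let $t\mapsto h(t)(h(0)+1)^{-1}$ be differentiable in norm with Lipschitz derivative. Suppose that $\Pi_s(t)=1_{[0,s]}(h(t))$ satisfies
\[
\|\Pi_s(t)h'(t)\Pi_s(t)\|\le Ls\qquad(s>0,\ t\in I).
\]
Let $U_T$ be the time evolution for $-iTh$, and put $F=h/(1+h)$. Then, for all unit vectors $\psi$, all $t\in I$ and all $T\ge1$,
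\[
\ip{U_T(t)\psi,F(t)U_T(t)\psi}\le C\bigl(\ip{\psi,F(0)\psi}+T^{-1/3}\bigr).
\]
\end{thm}

\begin{proof}
The unitary evolution exists by Kato's theorem; see~\cite[Section 3.2]{S1}. We may take $\psi$ in the common domain. Write $\ip{\cdot}_t$ for expectations in $U_T(t)\psi$, and put $R=(h+1)^{-1}$. Then $F'=Rh'R$ is Lipschitz and $\frac d{dt}\ip F_t=\ip{F'}_t$.

Fix a real Schwartz function $g$ with $\int g=1$ and $\supp\hat g\subset[-\frac12,\frac12]$. The function $w(r)=1_{r>0}-\int_{-\infty}^rg$ decays rapidly. For $\delta\in(0,1]$ put
\[
D=\int\delta g(\delta r)\,e^{irh}F'e^{-irh}\,dr,\qquad B=-\int w(\delta r)\,e^{irh}F'e^{-irh}\,dr .
\]
Integration by parts gives $F'=D+i[h,B]$, and $\|B\|\le C/\delta$. By Duhamel's formula,
\[
\|(e^{\pm irh(t)}-e^{\pm irh(t')})R(t')\|\le C|r||t-t'|.
\]
Since $F'$ has a factor $R$ on either side, $B$ is Lipschitz with constant $C\delta^{-2}$. So $\frac d{dt}\ip B_t=T\ip{F'-D}_t+O(\delta^{-2})$ almost everywhere, and
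\[
\ip F_t\le\ip F_0+\int_0^t\ip D_{t'}\,dt'+\frac C{T\delta^2}.
\]

At a fixed time let $Q_j=1_{[j\delta,(j+1)\delta)}(h)$. The support of $\hat g$ forces $Q_jDQ_l=0$ for $|j-l|\ge2$. The hypothesis gives $\|\Pi_sD\Pi_s\|\le C\min(s,1)$. Hence, for unit $\ph$,
\[
|\ip{\ph,D\ph}|\le C\sum_{j\ge0}\min((j+2)\delta,1)\|Q_j\ph\|^2\le C(\ip{\ph,F\ph}+\delta).
\]
Now choose $\delta=T^{-1/3}$ and apply Gronwall's lemma.
\end{proof}

\subsection{A qualitative theorem for inhomogeneous fields}

In this subsection we assume the edge condition on $\mathcal B$. For $z\in\U$ and a value $\lambda$ of the total energy, we call $d(z,\lambda)=\lambda-\mathcal E(z)$ the \emph{energy defect}. The next lemma shows that the velocity of the electron differs from $\nabla E$ by at most a multiple of the defect.

\begin{lm}\label{lm:local}
Let $z_0=(q_0,P_0)\in\U$, let $\lambda_0$ lie in a fixed bounded set, and let $0<r\le1$. Put $d_0=d(z_0,\lambda_0)$ and $s=|d_0|+r^{1/3}$. Let $a$ and $f$ be real test functions supported within distance $r$ of $z_0$ and $\lambda_0$. Then $\ph=\Op(a)f(H_\eps)\psi$, with $\|\psi\|=1$, satisfies
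\begin{align}
\ip{\ph,|h(P_0)-d_0|\ph}&\lesssim r\|\ph\|^2,\label{locA}\\
|\ip{\ph,(\hat v_j-\partial_jE(P_0))\ph}|&\lesssim s\|\ph\|^2,\label{locB}\\
|\ip{\ph,(J-\omega_{P_0}(J))\ph}|&\lesssim\sqrt s\,\|\ph\|^2\qquad(J\in\mathfrak A).\label{locC}
\end{align}
Here $\alpha\lesssim\beta$ means $\alpha\le C\beta+o(1)$ as $\eps\to0$. The constant $C$ is independent of $z_0,\lambda_0,r,a,f,\psi$, and $o(1)$ is uniform in $\psi$.
\end{lm}

\begin{proof}
Let $\ph'=f(H_\eps)\Op(a)\psi$. Then $\|(H_\eps-\lambda_0)\ph'\|\le r\|\ph'\|$, and $\|\ph-\ph'\|_\eps=O(\eps)$ by~\eqref{comm}. So $\|\ph\|_\eps\lesssim\|\ph\|$.

Put $\xi=\hat P-P_0$ and $v_0=v(P_0)=\hat v-\xi$. On $\supp a$ the functions $P-P_0$ and $V-V(q_0)$ agree with test functions bounded by $Cr$. The Weyl calculus therefore gives
\[
\|\xi\ph\|+\|(V-V(q_0))\ph\|\lesssim r\|\ph\|.
\]
In particular $\|(H(P_0)+1)^{1/2}\ph\|\lesssim\|\ph\|$.

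Let $\chi=\operatorname{sgn}(h(P_0)-d_0)\ph\in\mathcal Y$. The sign operator commutes with $\xi$ and with $H(P_0)$. Hence $\|\xi\chi\|\lesssim r\|\ph\|$ and $\|v_0\chi\|+\|\chi\|_\eps\lesssim\|\ph\|$. Now
\[
\ip{\chi,(h(P_0)-d_0)\ph}=\ip{\chi,(H_\eps-\lambda_0)\ph}-\tfrac12\ip{\xi\chi,\hat v\ph}-\tfrac12\ip{v_0\chi,\xi\ph}-\ip{\chi,(V-V(q_0))\ph}.
\]
Every term on the right is $\lesssim r\|\ph\|^2$ in modulus; in the first, replace $\ph$ by $\ph'$. This proves~\eqref{locA}.

Split $\ph=\ph_1+\ph_2$ with $\ph_1=\Pi_s(P_0)\ph$. By~\eqref{locA}, $\|\ph_2\|\lesssim r^{1/3}\|\ph\|$. With $\Gamma=v_{0,j}-\partial_jE(P_0)$ we have
\[
\ip{\ph,\Gamma\ph}=\ip{\ph_1,\Gamma\ph_1}+\ip{\Gamma\ph_1,\ph_2}+\ip{\ph_2,\Gamma\ph},
\]
and $\|\Gamma\ph_1\|+\|\Gamma\ph\|\lesssim\|\ph\|$. So (E2) and the bound on $\xi\ph$ give~\eqref{locB}. In the same way (E3) gives~\eqref{locC}.
\end{proof}

We call unit vectors $\psi_\eps$ in the form domain of $H_\eps$ \emph{dressed, with Wigner measure $\mu_0$}, if $\mu_0$ is a probability measure with compact support in $\U$ and, as $\eps\to0$,
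\begin{equation}\label{dressed}
\ip{\psi_\eps,\Op(a)\psi_\eps}\to\int a\,d\mu_0\quad(a\in C_c^\infty(\R^6)),\qquad\ip{\psi_\eps,H_\eps\psi_\eps}\to\int\mathcal E\,d\mu_0 .
\end{equation}
The second condition says that the energy is asymptotically as small as $\mu_0$ allows. No rate is required, and the number of soft photons is unrestricted.

\begin{thm}\label{thm:space}
Let $\psi_\eps$ be dressed with Wigner measure $\mu_0$, and put $\psi_\eps(t)=e^{-itH_\eps/\eps}\psi_\eps$. Suppose that the solutions of~\eqref{lorentz} starting in $\supp\mu_0$ stay in $\U$ for $0\le t\le t_1$. Let $\mu_t$ be the image of $\mu_0$ under $\Phi_t$. Then, for $t\in[0,t_1]$, $a\in C_c^\infty(\R^6)$ and $J\in\mathfrak A$,
\begin{equation}\label{transport}
\lim_{\eps\to0}\ip{\psi_\eps(t),\Op(a)J\,\psi_\eps(t)}=\int a(q,P)\,\omega_P(J)\,d\mu_t(q,P).
\end{equation}
\end{thm}

\begin{proof}
It suffices to show that every sequence $\eps\to0$ has a subsequence along which~\eqref{transport} holds.

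\emph{Step 1: a joint measure for $z$ and the energy.} The energies are bounded, so by~\eqref{heis} the functions $t\mapsto\ip{\psi_\eps(t),\Op(a)f(H_\eps)\psi_\eps(t)}$ are equicontinuous. Along a subsequence they converge for all $t$ and all test functions $a,f$. Modulo norm-null sequences, $a\mapsto\Op(a)$ and $f\mapsto f(H_\eps)$ are contractive $*$-homomorphisms, and they commute by~\eqref{comm}. They therefore extend to a $*$-homomorphism of $C_0(\R^7)$. So the limits have the form $\int a(z)f(\lambda)\,dm_t$, with positive measures $m_t$ of mass at most $1$ that are vaguely continuous in $t$.

By the energy bound, the convergence also holds for $f=1$. Thus $m_0$ has $z$-marginal $\mu_0$, and $\int\lambda\,dm_0\le\lim\ip{\psi_\eps,H_\eps\psi_\eps}=\int\mathcal E\,d\mu_0$. If $d(z_0,\lambda_0)<0$, then $|h(P_0)-d_0|\ge|d_0|$, and~\eqref{locA} with small $r$ shows that $m_0$ vanishes near $(z_0,\lambda_0)$. Hence $d=0$ holds $m_0$-almost everywhere.

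\emph{Step 2: an approximate transport equation.} We claim that for real $b\in C_c^\infty(\R\times\U\times\R)$,
\begin{equation}\label{approx}
\Bigl|\int b(t)\,dm_t-\int b(0)\,dm_0-\int_0^t\!\!\int(\partial_t+Z)b\,dm_{t'}\,dt'\Bigr|\le C\int_0^t\!\!\int|d|\,|\nabla_zb|\,dm_{t'}\,dt'.
\end{equation}
Here $C$ depends on $b$ only through a bound for $|\lambda|$ on its support.

Given $r$, choose finitely many real test functions $a_i$, $f_l$ with $\sum a_i^2\le1$ and $\sum f_l^2\le1$, with equality on the respective projections of $\supp b$. We take them supported within distance $r$ of points $z_i$, $\lambda_l$ of these projections. Put $\psi_l=f_l(H_\eps)\psi_\eps(t)$, $\ph_{il}=\Op(a_i)\psi_l$ and $b_l=b(t,\cdot,\lambda_l)$. Each $\psi_l$ solves the Schr\"odinger equation, so~\eqref{heis} gives
\[
\frac d{dt}\ip{\psi_l,\Op(b_l)\psi_l}=\ip{\psi_l,\Op((\partial_t+Z_0)b_l)\psi_l}+\sum_j\operatorname{Re}\ip{\hat v_j\psi_l,\Op(Z_jb_l)\psi_l}+o(1).
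\]
We have $Z_jb_l=\sum_iZ_jb_l(z_i)a_i^2+O(r)$ in the supremum norm, and $\|\hat v\psi_l\|\le C\|\psi_l\|$. Therefore
\[
\ip{\hat v_j\psi_l,\Op(Z_jb_l)\psi_l}=\sum_iZ_jb_l(z_i)\ip{\ph_{il},\hat v_j\ph_{il}}+O(r)\|\psi_l\|^2+o(1),
\]
uniformly in $t$. Insert~\eqref{locB}, sum over $l$ using $\sum\|\psi_l\|^2\le1$, and integrate in $t$. As $\eps\to0$ we have $\|\ph_{il}\|^2\to\int a_i^2f_l^2\,dm_t$. Letting $r\to0$ afterwards yields~\eqref{approx}.

\emph{Step 3: the defect stays zero.} Put $\Sigma_t=\Phi_t(\supp\mu_0)$, which is defined on a neighborhood of $[0,t_1]$. Choose $\rho>0$ so that the $2\rho$-neighborhoods of the $\Sigma_t$ lie in a compact subset of $\U$. Let
\[
g(t,z,\lambda)=\dist(z,\Sigma_t)+|d(z,\lambda)|,\qquad b=(\rho-g)_+ .
\]
The function $b$ is Lipschitz. The flow conserves $d$ and expands distances at a bounded rate. So almost everywhere
\[
(\partial_t+Z)b\ge-Cg\,1_{g\le\rho},\qquad|d|\,|\nabla_zb|\le Cg\,1_{g\le\rho}.
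\]
Apply~\eqref{approx} to mollifications of $b$. Since $Z$ is Lipschitz, mollification commutes with $Z$ on $b$ up to a uniformly small error. Since $g1_{g\le\rho}$ is upper semicontinuous, Fatou's lemma gives
\[
\int b(t)\,dm_t\ge\int b(0)\,dm_0-C\int_0^t\!\!\int\min(g,\rho)\,dm_{t'}\,dt',
\]
where we set $g=\infty$ for $z\notin\U$.

Put $y(t)=\rho-\int b(t)\,dm_t$. Then $y(t)\ge\int\min(g,\rho)\,dm_t\ge0$, and $y(0)=0$ by Step~1. So $y(t)\le C\int_0^ty$, and $y=0$. Thus $m_t$ is a probability measure carried by $\{z\in\Sigma_t,\ d=0\}$.

The right side of~\eqref{approx} now vanishes, so the $z$-marginal of $m_t$ solves the continuity equation for $Z$. For a Lipschitz vector field, the only such curve of probability measures is the image of the initial one under the flow~\cite[Section 8.1]{AGS}. The marginal is therefore $\mu_t$.

\emph{Step 4: the photon cloud.} Fix $t$. Choose $a_i$ as in Step~2, now with $z_i=(q_i,P_i)\in\Sigma_t$ and $\sum a_i^2=1$ on $\Sigma_t$. Let $f_i$ equal $1$ on $\mathcal E(\supp a_i\cap\Sigma_t)$ and be supported within distance $Cr$ of $\mathcal E(z_i)$. By Step~3,
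\[
\Op(a_i)(1-f_i(H_\eps))\psi_\eps(t)\to0,\qquad\Op\bigl(a(1-\textstyle\sum a_i^2)\bigr)\psi_\eps(t)\to0 .
\]
We may thus use~\eqref{locC} with $d_0=0$, and obtain
\[
\ip{\psi_\eps(t),\Op(a)J\psi_\eps(t)}=\sum_ia(z_i)\,\omega_{P_i}(J)\int a_i^2\,d\mu_t+O(r^{1/6})+o(1).
\]
Letting $\eps\to0$ and then $r\to0$ proves~\eqref{transport}.
\end{proof}

\subsection{Can the hypothesis be weakened? An example}

No smaller power of $s$ suffices in Theorem~\ref{thm:time}.

\begin{ex}
Fix an integer $m\ge2$. On $\ell^2(\mathbb N_0)$ let $h(t)$ be diagonal, with entries $h_0(t)=0$ and $h_n(t)=(t+1/n)^m$ for $n\ge1$. This family is polynomial in $t$, and $\|\Pi_sh'\Pi_s\|\le ms^{1-1/m}$. The $n$-th basis vector starts with energy $n^{-m}$ and ends with energy at least $1$, whatever $T$ is. $\blacktriangleleft$
\end{ex}

\section{When does the edge condition hold?}\label{sec:edge}

In this section we fix $p\in(0,1)$ and put
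\[
\gamma=\tfrac12(1-p),\qquad p_1=p+\gamma<1,\qquad\kappa_*=\tfrac12+2/\gamma .
\]
Until further notice, all constants and the meaning of ``$\tau$ small'' depend only on $p$, $\Lambda$ and an upper bound for $|e|$.

\subsection{Hard and soft photons}

For $0\le\sigma<\tau\le1$ write $\F^\sigma=\F^\tau\otimes\F_{\rm soft}$ and $G_s=G1_{\sigma\le|k|<\tau}$. Let $W$, $K$ and $Y$ be the energy, momentum and vector potential of the soft photons, and put $X=K+Y$. Then $v^\sigma(P)=v^\tau(P)-X$ and $|K|\le W$.

We have $\|\,|k|^{\alpha}G_s\|^2\le C\tau^{2+2\alpha}$ for $\alpha=0,\pm\frac12$. The standard bounds on creation and annihilation operators therefore give
\begin{equation}\label{Ybound}
\|Y\ph\|^2\le C_0\tau\ip{\ph,(W+\tau)\ph}.
\end{equation}

\begin{lm}\label{lm:soft}
Let $|P|\le p_1$ and let $\tau$ be small. Then $|E^\sigma(P)-E^\tau(P)|\le C\tau$, and
\[
\|X\ph\|\le C\bigl(\|h^\sigma(P)\ph\|+\tau\|\ph\|\bigr)\qquad(\ph\in D(H^\sigma(P))).
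\]
\end{lm}

\begin{proof}
Let $p_2=(1+p_1)/2$, $c=(1-p_2)/2$ and $\eta=C_0\tau/(2c)\le1$. For $|P|\le p_2$ put $w=v^\tau(P)-K$. By~\eqref{Ybound},
\[
\tfrac12(w-Y)^2\ge\tfrac{1-\eta}2w^2-\tfrac1{2\eta}Y^2\ge\tfrac{1-\eta}2w^2-c(W+\tau).
\]
The operators $K$ and $W$ are multiplication operators on the soft factor. So Lemma~\ref{lm:slope} gives $H^\tau(P-K)\ge E^\tau(P)-p_2W$, and
\[
H^\sigma(P)\ge(1-\eta)H^\tau(P-K)+W-c(W+\tau)\ge E^\tau(P)+cW-C\tau .
\]
Trial vectors without soft photons give $E^\sigma(P)\le E^\tau(P)+C\tau^2$. This proves the first claim, and also
\begin{equation}\label{first}
h^\sigma(P)\ge cW-C\tau\qquad(|P|\le p_2).
\end{equation}

Now let $|P|\le p_1$, $\tau\le p_2-p_1$ and $\ph\in\mathcal C$. By~\eqref{pull} and Lemma~\ref{lm:slope}, with integrals over soft $k$,
\[
\operatorname{Re}\ip{W\ph,h^\sigma(P)\ph}\ge\int|k|\ip{a(k)\ph,h^\sigma(P-k)a(k)\ph}\,dk-C\tau^{3/2}\|W^{1/2}\ph\|\,\|v^\sigma(P)\ph\|.
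\]
We have $\|W\ph\|^2=\int|k|\ip{a(k)\ph,(W+|k|)a(k)\ph}\,dk$. By~\eqref{first}, the integral in the display is therefore at least $c\|W\ph\|^2-C\tau\ip{\ph,W\ph}$.

Put $y=\|h^\sigma(P)\ph\|+\tau\|\ph\|$. Then $\tau\|v^\sigma(P)\ph\|\le Cy$ and $\tau\ip{\ph,W\ph}\le y\|W\ph\|$. We obtain
\[
\|W\ph\|^2\le Cy\|W\ph\|+Cy^{3/2}\|W\ph\|^{1/2},
\]
so $\|W\ph\|\le Cy$. By~\eqref{Ybound} also $\|X\ph\|\le Cy$. The bound extends from $\mathcal C$ by closure.
\end{proof}

We call a momentum $P$ with $|P|\le p$ \emph{$(\tau,\kappa)$-regular} if the following hold, with $h^\tau=h^\tau(P)$.
\begin{itemize}
\item[(R1)] $\ker h^\tau$ is spanned by a unit vector $\Psi$, and $h^\tau\ge\gamma\tau$ on $\Psi^\perp$.
\item[(R2)] With $u=\ip{\Psi,v^\tau(P)\Psi}$ and $\Gamma=v^\tau(P)-u$, we have $x\cdot\Gamma\le h^\tau+\kappa x^2$ for all $x\in\R^3$.
\end{itemize}
By~\eqref{shift}, (R2) is equivalent to
\begin{equation}\label{R2}
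E^\tau(P+x)\ge E^\tau(P)+u\cdot x+(\tfrac12-\kappa)x^2\qquad(x\in\R^3).
\end{equation}
By Lemma~\ref{lm:slope}, $|u|\le p$. The same lemma shows that for $\kappa\ge\kappa_*$ and $|x|\ge\gamma$, inequality~\eqref{R2} holds automatically, for every cutoff and every vector $u$ with $|u|\le p$.

\begin{lm}\label{lm:split}
Let $P$ be $(\tau,\kappa)$-regular with $\kappa\le2\kappa_*$, and let $0\le\sigma<\tau$. There are a number $c_1\ge-C\tau^2$ and a form $S\ge0$ on $\F_{\rm soft}$ such that, as forms on $D(H_f)$,
\begin{equation}\label{split}
H^\sigma(P+x)-E^\sigma(P)=c_1+h^\tau+S+u\cdot x+\Gamma\cdot(x-X)+\tfrac12(x-X)^2 .
\end{equation}
If $\sigma>0$, then $S$ has a unit null vector $\Omega_f$, and $S\ge2\gamma\sigma$ on $\Omega_f^\perp$. Moreover, for $\ph\in D(H_f)$,
\begin{equation}\label{cross}
|\ip{\ph,x\cdot\Gamma\ph}|\le2\sqrt\kappa\,|x|\,\|(h^\tau)^{1/2}\ph\|\|\ph\|,\qquad|\ip{\ph,\Gamma\cdot X\ph}|\le C\|(h^\tau)^{1/2}\ph\|\|X\ph\|.
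\end{equation}
\end{lm}

\begin{proof}
Put $\nu(k)=|k|-u\cdot k\ge2\gamma|k|$, $f=u\cdot G_s/\nu$ and $c_0=\int\nu f^2$. Completing the square gives
\[
S:=W-u\cdot X+c_0=\int\nu(k)\,(a(k)-f(k))^*(a(k)-f(k))\,dk\ge0 .
\]
Expanding $\frac12(v^\tau(P)+x-X)^2$ yields~\eqref{split} with $c_1=E^\tau(P)-c_0-E^\sigma(P)$.

If $\sigma>0$, then $f\in L^2$, and a Weyl operator transforms $S$ into $d\Gamma(\nu)$. This gives the statement on the spectrum of $S$, where $\Omega_f$ is the coherent vector of $f$. Since $f^2\le C|k|^{-3}$,
\[
\|W\Omega_f\|^2=\Bigl(\int|k|f^2\Bigr)^2+\int k^2f^2\le C\tau^2 .
\]
So $\|X\Omega_f\|\le C\tau$. Testing~\eqref{split} at $x=0$ with $\Psi\otimes\Omega_f$ gives $0\le c_1+C\tau^2$. If $\sigma=0$, use instead the coherent vectors of $f1_{|k|\ge\sigma'}$. In these $\ip S\le C\sigma'$, and we let $\sigma'\to0$.

The first bound in~\eqref{cross} follows from (R2) by rescaling $x$. For the second, by density we may take $\ph\in D(H_f)\otimes\mathcal M$, where $\mathcal M\subset D(W)$ has finite dimension. Diagonalize the compression of $X_j$ to $\mathcal M$ and apply (R2) on each eigenspace. This gives, for all real $y$,
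\[
y\ip{\ph,\Gamma_jX_j\ph}\le\ip{\ph,h^\tau\ph}+\kappa y^2\|X_j\ph\|^2 .
\]
Optimizing in $y$ finishes the proof.
\end{proof}

\subsection{Lowering the infrared cutoff}

On low-energy states the coupling $\Gamma\cdot X$ has size $\tau$, which is the size of the gap. But by~\eqref{cross} it costs only half of $h^\tau$ and an error $O(\tau^2)$. This is why the charge need not be small.

\begin{prop}\label{prop:step}
Let $\tau$ be small and $\kappa\in[\kappa_*,2\kappa_*]$. If $P$ is $(\tau,\kappa)$-regular, then it is $(\tau/4,\kappa(1+C\tau^{1/4}))$-regular.

Consequently there is $\tau_*>0$ with the following property. If $P$ is $(\tau_0,\kappa_*)$-regular for one $\tau_0\le\tau_*$, then it is $(4^{-n}\tau_0,2\kappa_*)$-regular for all $n\ge0$.
\end{prop}

\begin{proof}
Put $\sigma=\tau/4$ and $h^\sigma=h^\sigma(P)$.

\emph{The gap.} Let $\mathcal M\ne0$ be the spectral subspace of $h^\sigma$ for $[0,\gamma\sigma)$. For unit $\ph\in\mathcal M$, Lemma~\ref{lm:soft} gives $\|X\ph\|\le C\tau$. By~\eqref{split} and~\eqref{cross},
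\[
\gamma\sigma\ge\ip{\ph,h^\sigma\ph}\ge\ip{\ph,(\tfrac12h^\tau+S)\ph}-C\tau^2 .
\]
If $\dim\mathcal M\ge2$, we can choose $\ph\perp\Psi\otimes\Omega_f$. The right side is then at least $2\gamma\sigma-C\tau^2$, which is impossible for small $\tau$. So (R1) holds at the cutoff $\sigma$. Denote the new ground state, velocity and fluctuation by $\Psi'$, $u'$ and $\Gamma'$.

\emph{(R2) for $|x|\ge\tau^{3/4}$.} Let $|x|\le\gamma$, and evaluate~\eqref{split} on unit vectors with $\|h^\sigma(P+x)\ph\|\to0$. Eventually they satisfy $\|X\ph\|\le C\tau$, by Lemma~\ref{lm:soft}. We use~\eqref{cross}, $S\ge0$ and $\ip{(x-X)^2}\ge x^2-C\tau|x|$, and then minimize over the value of $\|(h^\tau)^{1/2}\ph\|$. The result is
\[
E^\sigma(P+x)\ge E^\sigma(P)+u\cdot x+\tfrac12x^2-\kappa(|x|+C\tau)^2 .
\]
For $|x|\ge\gamma$ this holds automatically. Hence $x\cdot(v^\sigma(P)-u)\le h^\sigma+\kappa(|x|+C\tau)^2$ for all $x$. Testing with $\Psi'$ and $|x|=\tau$ gives $|u'-u|\le C\tau$. Therefore, with $\kappa_1=\kappa(1+C\tau^{1/4})$,
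\begin{equation}\label{large}
x\cdot\Gamma'\le h^\sigma+\kappa_1x^2\qquad(|x|\ge\tau^{3/4}).
\end{equation}

\emph{(R2) for $|x|\le\tau^{3/4}$.} Let $n\in\R^3$ be a unit vector, let $\chi\perp\Psi'$ lie in the form domain, and put $y=\ip{\chi,h^\sigma\chi}$. The gap gives $\|\chi\|^2\le Cy/\tau$. So~\eqref{large} with $x=\pm\tau^{1/2}n$ gives
\[
|\ip{\chi,n\cdot\Gamma'\chi}|\le C\tau^{-1/2}y .
\]
Next test~\eqref{large}, with $x=\tau^{3/4}n$, on $\Psi'+\tau^{3/4}\chi$. After division by $\tau^{3/2}$ we find
\[
2\operatorname{Re}\ip{\chi,n\cdot\Gamma'\Psi'}\le(1+C\tau^{1/4})y+\kappa_1 .
\]
Optimizing over complex multiples of $\chi$ gives $|\ip{\chi,n\cdot\Gamma'\Psi'}|^2\le\kappa_2y$, where $\kappa_2=\kappa_1(1+C\tau^{1/4})$. For $|x|\le\tau^{3/4}$ and $\ph=\alpha\Psi'+\chi$ it follows that
\[
\ip{\ph,x\cdot\Gamma'\ph}\le2|x||\alpha|\sqrt{\kappa_2y}+C\tau^{1/4}y\le y+\frac{\kappa_2}{1-C\tau^{1/4}}\,x^2|\alpha|^2 .
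\]
This proves the first assertion. For the second, take $\tau_*$ so small that $\prod_{n\ge0}(1+C(4^{-n}\tau_*)^{1/4})\le2$.
\end{proof}

\subsection{Starting the induction}

\begin{lm}\label{lm:zero}
Let $e$ and $\Lambda$ be arbitrary. For all sufficiently small $\sigma>0$, the projection $\Pi^\sigma=1_{[0,\sigma/2]}(h^\sigma(0))$ has rank one.
\end{lm}

\begin{proof}
Write $h=h^\sigma(0)$, $v=v^\sigma(0)$ and $M(k)=h-k\cdot v+\frac12k^2+|k|$. By Lemma~\ref{lm:slope}, $x\cdot v\le h+x^2/2$ for all $x$. For $\sigma\le|k|\le\Lambda$, the choices $x=k$, $x=2k$ and $|x|=|k|^{1/2}$ give
\[
M(k)\ge|k|,\qquad h+|k|\le(3+\Lambda)M(k),\qquad\pm v_j\le|k|^{-1/2}(h+|k|).
\]
Inserting $(h+|k|)^{\pm1/2}$ on both sides of $v_j$, we obtain $\|M(k)^{-1}v_j\Pi^\sigma\|\le C|k|^{-1/2}$.

By~\eqref{pull}, $a(k)\ph=M(k)^{-1}(G(k)\cdot v\ph+a(k)h\ph)$ on $\mathcal C$. This extends to $D(h)$, because $N\le H_f/\sigma$ makes $M(k)^{-1}(N+1)^{1/2}$ bounded uniformly in $|k|\ge\sigma$. For $\ph\in\ran\Pi^\sigma$ we iterate the identity. Since $\|M(k)^{-1}\|\,\|h\Pi^\sigma\|\le\frac12$, the remainder tends to zero in $L^2(dk;\F)$, and
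\[
a(k)\ph=\sum_jG_j(k)\Theta_j(k)\ph,\qquad\Theta_j(k)=\sum_{n\ge0}M(k)^{-n-1}v_jh^n\Pi^\sigma .
\]
For unit $\ph$ it follows that $\|a(k)\ph\|\le C|k|^{-1}1_{|k|\le\Lambda}$, and hence $\ip{\ph,N\ph}\le C$.

Fix $\eta>0$. The resolvent identity gives $\|M(k)^{-1}-M(k')^{-1}\|\le C_\eta|k-k'|$ on the shell $\eta\le|k|\le\Lambda$. So the $\Theta_j$ are Lipschitz there, uniformly in $\sigma\le\eta$. Divide the shell into finitely many sufficiently small cells $\Delta_i$, and let $\mathfrak h_\eta$ be the span of the functions $G_j1_{\Delta_i}$. The squared distance of $k\mapsto a(k)\ph$ from $\mathfrak h_\eta\otimes\F$ is then at most $C\eta$. This squared distance is the expected number of photons orthogonal to $\mathfrak h_\eta$. Therefore $\ph$ lies within $C(\eta+1/n)^{1/2}$ of the finite-dimensional space of states with at most $n$ photons, all in $\mathfrak h_\eta$.

Thus, if $\sigma\to0$ along a sequence, any unit vectors $\ph_\sigma\in\ran\Pi^\sigma$ have a subsequence converging in $\F$. By Lemma~\ref{lm:soft},
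\[
\ip{\ph_\sigma,H(0)\ph_\sigma}\le E^\sigma(0)+C\sigma\to E(0).
\]
By lower semicontinuity of the form, the limit is a ground state of $H(0)$. If $\Pi^\sigma$ had rank at least two along a sequence $\sigma\to0$, we would obtain two orthonormal ground states. This contradicts Theorem~\ref{thm:known}(iii).
\end{proof}

\begin{prop}\label{prop:start}
In each of the following cases there is $\tau_0\le\tau_*$ such that every $P$ with $|P|\le p_0$ is $(\tau_0,\kappa_*)$-regular.
\begin{itemize}
\item[(i)] $e$ and $\Lambda$ are arbitrary, $p=\frac12$, and $p_0>0$ is sufficiently small.
\item[(ii)] $\Lambda$ and $p_0=p<1$ are arbitrary, and $|e|$ is sufficiently small.
\end{itemize}
\end{prop}

\begin{proof}
At fixed $\tau_0$, the forms $H^{\tau_0}(P)$ have a common domain and are polynomial in $(P,e)$. So analytic perturbation theory applies to their isolated simple eigenvalues~\cite[Chapter VII]{K2}, and $u=\nabla E^{\tau_0}(P)$.

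(i) Here $\gamma=\frac14$. By Lemma~\ref{lm:zero}, choose $\tau_0\le\tau_*$ such that $H^{\tau_0}(0)$ has a simple ground state with gap at least $2\gamma\tau_0$. The Hessian of $E^{\tau_0}$ at its minimum $P=0$ is nonnegative. For small $p_0$ and $|P|\le2p_0$, therefore, (R1) holds and the Hessian is at least $-1$. Let $|P|\le p_0$. Then
\[
E^{\tau_0}(P+x)-E^{\tau_0}(P)-u\cdot x\ge-2x^2 .
\]
This follows from Taylor's formula if $|x|\le p_0$, and from Lemma~\ref{lm:slope} otherwise. It implies~\eqref{R2}.

(ii) Let $\tau_0$ be the number $\tau_*$ for $|e|\le1$. For $e=0$ and $|P|\le p_1$ the ground state is $\Omega$, its energy is $P^2/2$, and the gap is at least $(1-|P|)\tau_0$. For small $|e|$, therefore, (R1) holds on $|P|\le p$ and $E^{\tau_0}$ is convex on $|P|\le p_1$. This gives~\eqref{R2} for $|x|\le\gamma$, which suffices.
\end{proof}

\subsection{Removing the infrared cutoff}

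\begin{thm}\label{thm:edge}
In both cases of Proposition~\ref{prop:start}, the edge condition holds on $\{|P|<p_0\}$.
\end{thm}

\begin{proof}
Let $|P|<p_0$ and $\tau=\tau_n=4^{-n}\tau_0$. By Proposition~\ref{prop:step}, $P$ is $(\tau,2\kappa_*)$-regular, with ground state $\Psi=\Psi_n$ and velocity $u=u_n$. We use Lemmas~\ref{lm:soft} and~\ref{lm:split} with $\sigma=0$. Put
\[
s_n=\gamma\tau/2,\qquad\Pi=\Pi_{s_n}(P),\qquad Q=(1-|\Psi\rangle\langle\Psi|)\otimes1,\qquad\beta=\|(h^\tau)^{1/2}\Pi\|.
\]
The number $\beta$ is finite by Theorem~\ref{thm:known}(i). We have $\|X\Pi\|\le C\tau$, and $\|Q\Pi\|^2\le\beta^2/(\gamma\tau)$ by (R1). The main point is to show that $\beta\le C\tau$.

Let $\ph\in\ran\Pi$ be a unit vector. The projection $Q$ preserves $D(H_f)$. It commutes with every term on the right of~\eqref{split} at $x=0$, except $\Gamma\cdot X$. Since $(1-Q)\Gamma(1-Q)=0$,
\[
2\operatorname{Re}\ip{Q\ph,\Gamma\cdot X\ph}=\ip{\ph,\Gamma\cdot X\ph}+\ip{Q\ph,\Gamma\cdot XQ\ph}.
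\]
By~\eqref{cross} this is at most $C\tau\beta$ in modulus. Hence
\[
\|(h^\tau)^{1/2}\ph\|^2\le\operatorname{Re}\ip{Q\ph,h(P)\ph}+C\tau\beta+C\tau^2 .
\]
The vector $h(P)\ph$ lies in $\ran\Pi$ and has norm at most $s_n$. So the first term on the right is at most $s_n\|Q\Pi\|^2\le\beta^2/2$. Taking the supremum over $\ph$ gives $\beta\le C\tau$.

Since $v(P)-u_n=\Gamma-X$, the first bound in~\eqref{cross} now yields
\begin{equation}\label{edge1}
\|\Pi_{s_n}(v_j(P)-u_{n,j})\Pi_{s_n}\|\le C\tau_n .
\end{equation}
For $J\in B(\F^{\tau_n})$ we have $(1-Q)(J-\ip{\Psi_n,J\Psi_n})(1-Q)=0$, and therefore
\begin{equation}\label{edge2}
\|\Pi_{s_n}(J-\ip{\Psi_n,J\Psi_n})\Pi_{s_n}\|\le4\|J\|\|Q\Pi\|\le C\|J\|\sqrt{\tau_n}.
\end{equation}
The projections $\Pi_{s_n}$ are nonzero and decreasing. So~\eqref{edge1} and~\eqref{edge2} force $u_n$ and $\ip{\Psi_n,J\Psi_n}$ to converge, uniformly in $P$, at the rates $\tau_n$ and $\sqrt{\tau_n}$. Call the limits $u(P)$ and $\omega_P(J)$. They are continuous in $P$, since $\Psi_n$ belongs to an isolated simple eigenvalue.

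For small $s$ choose $n$ with $s_{n+1}<s\le s_n$. This gives (E3), and it gives (E2) with $u(P)$ in place of $\nabla E(P)$. For $s$ bounded away from zero both bounds are trivial, since $\|v(P)\Pi_s\|\le C\sqrt{1+s}$. Here the constants also depend on $\tau_0$ and $J$.

Finally let $|x|\le\gamma$. We take the lower bound~\eqref{R2}, and the upper bound obtained by testing~\eqref{shift} with $\Psi_n$. Letting $n\to\infty$ with the help of Lemma~\ref{lm:soft}, we get
\[
|E(P+x)-E(P)-u(P)\cdot x|\le2\kappa_*x^2 .
\]
So $\nabla E=u$. Apply this bound at two nearby points $P,P'$ to $E(P'+y)-E(P')$, with $|y|=|P-P'|$. It gives $|u(P)-u(P')|\le C|P-P'|$, which proves (E1).
\end{proof}

\section{Application: the dressed electron}

We can now state the main result. Its first part concerns a homogeneous, time-dependent electric field, which drives the momentum along a prescribed path.

\begin{thm}\label{thm:main}
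For all $e\in\R$ and $\Lambda>0$ there is $p_0\in(0,1)$ such that $E$ has a Lipschitz gradient on $\mathcal B=\{|P|<p_0\}$, the dressed states $\omega_P$ exist for $P\in\mathcal B$, and the following statements hold. Given $\Lambda$, any $p_0<1$ is admissible if $|e|$ is sufficiently small.
\begin{itemize}
\item[(i)] Let $P\in C^2(I;\mathcal B)$, and let $U_T$ be the time evolution for $-iTH(P(t))$. For a unit vector $\psi\in\mathcal Q$ and $T\ge1$ put $\eta=\ip{\psi,h(P(0))\psi}+T^{-1/3}$. Then, for $t\in I$, $0<s\le1$ and $J\in\mathfrak A$,
\begin{gather*}
\|(1-\Pi_s(P(t)))U_T(t)\psi\|^2\le C\eta/s,\\
|\ip{U_T(t)\psi,JU_T(t)\psi}-\omega_{P(t)}(J)|\le C_J\,\eta^{1/4},
\end{gather*}
with constants independent of $\psi,T,t,s$.
\item[(ii)] Let $V$ and $\Aex$ be as in Section~2.3, and let $\psi_\eps$ be dressed with Wigner measure $\mu_0$ in the sense of~\eqref{dressed}. Let $\mu_t$ be the image of $\mu_0$ under the flow of the Lorentz force law~\eqref{lorentz}. As long as the trajectories from $\supp\mu_0$ stay in $\{|P|<p_0\}$,
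\[
\lim_{\eps\to0}\ip{e^{-itH_\eps/\eps}\psi_\eps,\ \Op(a)J\,e^{-itH_\eps/\eps}\psi_\eps}=\int a(q,P)\,\omega_P(J)\,d\mu_t(q,P)
\]
for all $a\in C_c^\infty(\R^6)$ and $J\in\mathfrak A$.
\end{itemize}
\end{thm}

\begin{proof}
The edge condition holds by Theorem~\ref{thm:edge}. So (ii) is Theorem~\ref{thm:space}.

For (i), apply Theorem~\ref{thm:time} to $h(P(t))$. Its derivative is $P'(t)\cdot(v(P(t))-\nabla E(P(t)))$, and its evolution differs from $U_T$ by a phase. Since $1-\Pi_s\le2F/s$, the first bound follows. By (E3), the second expression is then at most $C_J(\sqrt s+\sqrt{\eta/s})$. Take $s=\min(1,\sqrt\eta)$.
\end{proof}

\begin{ex}
Let $(q_0,P_0)\in\U$, and let $\zeta_\eps\in\mathcal Q$ be any unit vectors with $\ip{\zeta_\eps,H(P_0)\zeta_\eps}\to E(P_0)$. Put
\[
\psi_\eps(q)=(\pi\eps)^{-3/4}\exp\Bigl(-\frac{(q-q_0)^2}{2\eps}+\frac i\eps(P_0+\Aex(q_0))\cdot q\Bigr)\zeta_\eps .
\]
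Since $\|(\hat P-P_0)\psi_\eps\|\to0$, these vectors are dressed with $\mu_0=\delta_{(q_0,P_0)}$. At the microscopic time $t/\eps$ the electron is therefore concentrated on the solution $(q(t),P(t))$ of~\eqref{lorentz}, and its photon cloud is described by $\omega_{P(t)}$. $\blacktriangleleft$
\end{ex}

The last example shows that Theorem~\ref{thm:main} cannot be obtained from an adiabatic theorem for eigenprojections.

\begin{ex}
Let $e\ne0$ and $P(0)=0$, and let $\psi$ be the ground state of $H(0)$, which exists by~\cite{HS}. Suppose that $\nabla E(P(t))\ne0$. By Theorem~\ref{thm:main}(i), every weak limit point of $U_T(t)\psi$ as $T\to\infty$ lies in $\ker h(P(t))$. This kernel is trivial by~\cite{HH}. So $U_T(t)\psi$ tends weakly to zero, while its expectation values on $\mathfrak A$ converge to $\omega_{P(t)}$. $\blacktriangleleft$
\end{ex}

\begin{thebibliography}{99}\small
\bibitem{AGS} L. Ambrosio, N. Gigli, G. Savar\'e: \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}. Birkh\"auser, 2005.
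\bibitem{AE} J. E. Avron, A. Elgart: Adiabatic theorem without a gap condition. Commun. Math. Phys. 203 (1999).
\bibitem{AFGG} J. E. Avron, M. Fraas, G. M. Graf, P. Grech: Adiabatic theorems for generators of contracting evolutions. Commun. Math. Phys. 314 (2012).
\bibitem{BCFFS} V. Bach, T. Chen, J. Faupin, J. Fr\"ohlich, I. M. Sigal: Effective dynamics of an electron coupled to an external potential in non-relativistic QED. Ann. Henri Poincar\'e 14 (2013); arXiv:1202.3189.
\bibitem{Bo} F. Bornemann: \emph{Homogenization in Time of Singularly Perturbed Mechanical Systems}. Lecture Notes in Math. 1687, Springer, 1998.
\bibitem{BJ} J. C. Bronski, R. L. Jerrard: Soliton dynamics in a potential. Math. Res. Lett. 7 (2000).
\bibitem{CFP} T. Chen, J. Fr\"ohlich, A. Pizzo: Infraparticle scattering states in nonrelativistic quantum electrodynamics II. Mass shell properties. J. Math. Phys. 50 (2009).
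\bibitem{FP} J. Fr\"ohlich, A. Pizzo: Renormalized electron mass in nonrelativistic QED. Commun. Math. Phys. 294 (2010).
\bibitem{GMMP} P. G\'erard, P. Markowich, N. Mauser, F. Poupaud: Homogenization limits and Wigner transforms. Comm. Pure Appl. Math. 50 (1997).
\bibitem{GLL} M. Griesemer, E. H. Lieb, M. Loss: Ground states in non-relativistic quantum electrodynamics. Invent. Math. 145 (2001).
\bibitem{HH} D. Hasler, I. Herbst: Absence of ground states for a class of translation invariant models of non-relativistic QED. Commun. Math. Phys. 279 (2008).
\bibitem{HS} D. Hasler, O. Siebert: Ground states for translationally invariant Pauli--Fierz models at zero momentum. arXiv:2007.01250.
\bibitem{HW} M. B. Hastings, X.-G. Wen: Quasiadiabatic continuation of quantum states. Phys. Rev. B 72 (2005), 045141.
\bibitem{Hi} F. Hiroshima: Fiber Hamiltonians in non-relativistic quantum electrodynamics. J. Funct. Anal. 252 (2007); arXiv:math-ph/0607014.
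\bibitem{JL} L. Jougla, N. Leopold: Classical limit of the Pauli--Fierz dynamics. arXiv:2605.00228.
\bibitem{K1} T. Kato: On the adiabatic theorem of quantum mechanics. J. Phys. Soc. Japan 5 (1950).
\bibitem{K2} T. Kato: \emph{Perturbation Theory for Linear Operators}. 2nd ed., Springer, 1980.
\bibitem{KS} M. Kunze, H. Spohn: Adiabatic limit for the Maxwell--Lorentz equations. Ann. Henri Poincar\'e 1 (2000).
\bibitem{LMS} M. Loss, T. Miyao, H. Spohn: Lowest energy states in nonrelativistic QED: atoms and ions in motion. J. Funct. Anal. 243 (2007).
\bibitem{Pi} A. Pizzo: One-particle (improper) states in Nelson's massless model. Ann. Henri Poincar\'e 4 (2003).
\bibitem{S1} J. Schmid: Adiabatens\"atze mit und ohne Spektrall\"uckenbedingung. arXiv:1112.6338.
\bibitem{S2} J. Schmid: Adiabatic theorems for general linear operators with time-independent domains. arXiv:1804.11213.
\bibitem{Sp} H. Spohn: \emph{Dynamics of Charged Particles and Their Radiation Field}. Cambridge University Press, 2004.
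\bibitem{TT} L. Tenuta, S. Teufel: Effective dynamics for particles coupled to a quantized scalar field. Commun. Math. Phys. 280 (2008).
\bibitem{T1} S. Teufel: A note on the adiabatic theorem without gap condition. Lett. Math. Phys. 58 (2001).
\bibitem{T2} S. Teufel: Effective $N$-body dynamics for the massless Nelson model and adiabatic decoupling without spectral gap. Ann. Henri Poincar\'e 3 (2002).
\bibitem{TS} S. Teufel, H. Spohn: Semiclassical motion of dressed electrons. Rev. Math. Phys. 14 (2002).
\bibitem{Z} M. Zworski: \emph{Semiclassical Analysis}. American Mathematical Society, 2012.
\end{thebibliography}

\end{document}
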